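\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newproof{proof}{Proof}

\begin{document}
\title{On decomposing graphs of minimum degree at least 224 into three locally irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{locally irregular} if no edge joins two vertices of the same degree.
The Local Irregularity Conjecture predicts that, up to an explicit list of exceptions of minimum degree at most $2$,
the edges of every connected graph can be split among three locally irregular subgraphs.
Przyby{\l}o confirmed this for graphs of minimum degree at least $10^{10}$.
We lower that threshold to $224$.
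The proof is deterministic and yields a polynomial time algorithm.
It combines a labelling of minimum cost with a colouring procedure that visits each vertex once.
We also show that two locally irregular subgraphs suffice for every graph $G$ with $\delta(G)\geq 24\chi(G)-5$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, graphs are finite and have no loops or multiple edges. Undefined terms are used as in~\cite{Diestel}.
A graph is \emph{locally irregular} if the two ends of each of its edges have different degrees.
A \emph{decomposition} of $G=(V,E)$ into $q$ locally irregular subgraphs is a partition of $E$ into sets $E_1,\ldots,E_q$,
possibly empty, such that every $(V,E_i)$ is locally irregular.
We view it as an edge colouring and write $d_i(v)$ for the number of edges of colour $i$ at $v$.
The requirement is then that $d_i(u)\neq d_i(v)$ for every edge $uv$ of colour $i$.

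These decompositions were introduced by Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW}
in connection with the 1-2-3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, since proved by Keusch~\cite{Keusch}.
Call a graph \emph{decomposable} if it has such a decomposition for some $q$.
By~\cite{BBPW}, the connected graphs that are not decomposable are the paths and cycles of odd length
and a family of subcubic graphs built from triangles and paths.
It was conjectured there that three subgraphs are enough for all other graphs.
Sedlar and \v{S}krekovski~\cite{SS1} found one counterexample, the \emph{bow-tie},
which is an edge with two triangles attached at each end. They restated the conjecture in~\cite{SS2} as follows.

\begin{conjecture}[\textbf{Local Irregularity Conjecture}]\label{LIC}
Every connected decomposable graph other than the bow-tie has a decomposition into three locally irregular subgraphs.
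\end{conjecture}

Bensmail, Merker and Thomassen~\cite{BMT} proved that $328$ subgraphs suffice for every decomposable graph.
This was reduced to $220$ by Lu\v{z}ar, Przyby{\l}o and Sot\'ak~\cite{LPS},
and recently to $18$ by Lintzmayer, Mota, Sambinelli and dos Santos~\cite{LMSS}.

All the exceptional graphs above have a vertex of degree at most $2$,
so the conjecture asserts in particular that three subgraphs suffice whenever $\delta(G)\geq 3$.
This was shown in~\cite{BBPW} for $d$-regular graphs with $d\geq 10^7$.
For arbitrary graphs, the best bound we are aware of is the following theorem of Przyby{\l}o.

\begin{theorem}[\cite{P16}]\label{old}
If $\delta(G)\geq 10^{10}$, then $G$ has a decomposition into three locally irregular subgraphs.
\end{theorem}

Later Przyby{\l}o~\cite{P24} proved that four subgraphs suffice for $d$-regular graphs with $d\geq 54000$.
Our main result improves on all three of these statements.

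\begin{theorem}\label{main}
If $\delta(G)\geq 224$, then $G$ has a decomposition into three locally irregular subgraphs.
\end{theorem}

No bound on the minimum degree allows one to replace three by two.
Indeed, in any $2$-edge colouring of $K_n$, $n\geq 2$, some two vertices have the same degree in the first colour, and hence in both.
Two subgraphs do suffice when the degrees are large compared with the chromatic number.

\begin{theorem}\label{two}
If $\delta(G)\geq 24\chi(G)-5$, then $G$ has a decomposition into two locally irregular subgraphs.
In particular, this holds for bipartite graphs of minimum degree at least $43$.
\end{theorem}

For regular graphs, a statement of this type follows from results on edge weightings in~\cite{ADR}, see~\cite{BBPW}.
For bipartite graphs, the same conclusion was obtained in~\cite{BMT} under the assumption of $16$-edge-connectivity.

The general plan of our proof comes from~\cite{BBPW,P16}:
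prescribe residues for the colour degrees, set aside the `risky' edges, and realise the residues using the remaining edges.
We carry out both main steps differently.
The residues are chosen not at random but by minimising a cost,
as in Lov\'asz's argument~\cite{Lovasz} on vertex partitions (extremal labellings are also used in~\cite{LMSS}).
They are realised not through the theorem on degree constrained subgraphs from~\cite{ADMRT},
but by a direct procedure that treats all three colours at once.
Visiting the vertices in order while leaving each of them two admissible values is an idea of Kalkowski, see~\cite{KKP}.
Coupling two edges at a vertex, so that its degrees do not depend on which of them gets which colour, is a standard device, also used in~\cite{LMSS}.

\section{Tools}\label{tools}

The only external result we need is the integrality theorem for flows, see e.g.~\cite{Diestel}.

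\begin{theorem}\label{flow}
A network with integer capacities has a maximum flow that is integral.
\end{theorem}

Let $F$ be a graph whose vertices are linearly ordered.
An edge $uv$ with $u<v$ is a \emph{forward} edge of $u$ and a \emph{backward} edge of $v$.
The numbers of forward and backward edges of $v$ are denoted by $r(v)$ and $b(v)$.
The forward edges of a vertex are ordered according to their other ends.

\begin{lemma}\label{offer}
For every $0<\rho\leq \frac12$ there is a set $P\subseteq E(F)$ such that for each vertex $v$:
\begin{itemize}
\item[\rm (i)] exactly $\lfloor\rho b(v)\rfloor$ backward edges of $v$ belong to $P$;
\item[\rm (ii)] at most $\lceil\rho r(v)\rceil$ forward edges of $v$ belong to $P$;
\item[\rm (iii)] to every forward edge $e\in P$ of $v$, except the last such edge, one can assign a forward edge $e^*\notin P$ of $v$
that comes later than $e$, in such a way that the edges $e^*$ are distinct.
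\end{itemize}
\end{lemma}

\begin{proof}
We build a network with source $\sigma$ and sink $\tau$.
For every vertex $u$ take a directed path
$$\sigma\to(u,r(u))\to(u,r(u)-1)\to\cdots\to(u,1),$$
in which the arc entering $(u,\ell)$ has capacity $\lceil\rho\ell\rceil$.
For every vertex $v$ take a node $v'$ and an arc $v'\to\tau$ of capacity $\lfloor\rho b(v)\rfloor$.
If $uv$ is the $\ell$-th forward edge of $u$ counted from the end, represent it by an arc $(u,\ell)\to v'$ of capacity $1$.

For each edge $uv$ with $u<v$, send $\lfloor\rho b(v)\rfloor/b(v)\leq\rho$ units along the unique path from $\sigma$ to $\tau$ through its arc.
This respects the capacities and saturates all arcs entering $\tau$.
By Theorem~\ref{flow}, some integral flow saturates them too.
Let $P$ consist of the edges whose arcs carry this integral flow.
Then (i) holds, and for all $v$ and $\ell$, at most $\lceil\rho\ell\rceil$ of the last $\ell$ forward edges of $v$ lie in $P$.
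This gives (ii).

Let $e_1,e_2,\ldots$ be the forward edges of $v$ in $P$, listed from the end.
If $e_j$ is the $\ell$-th from the end among all forward edges of $v$, then $j\leq\lceil\ell/2\rceil$.
Thus $e_j$ is followed by $\ell-j\geq j-1$ forward edges of $v$ outside $P$,
and we may choose $e_2^*,e_3^*,\ldots$ greedily. $\Box$
\end{proof}

We call the edges of $P$ \emph{offered}.
An offered edge $e$ as in (iii) is \emph{paired}, and $e^*$ is its \emph{partner}.
The last offered forward edge of $v$, if there is one, is the \emph{loose edge of} $v$.
The forward edges of $v$ that are neither offered nor partners are the \emph{private edges of} $v$.
If $v$ has $p\geq 1$ offered forward edges, then it has $r(v)-2p+1$ private edges. If $p=0$, it has $r(v)$.

The next corollary shows the use of these notions in the simplest setting.
It is a variant of a corollary of the theorem from~\cite{ADMRT} that is used in~\cite{P16}.
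There $d_F(v)\geq 6\lambda_v$ is assumed, and $d_H(v)$ is in addition confined to $[d_F(v)/3,\,2d_F(v)/3]$.

\begin{corollary}\label{mod}
Let $F$ be a graph, and for each vertex $v$ let $t(v)$ and $\lambda_v\geq 1$ be integers with $d_F(v)\geq 3\lambda_v-2$.
Then $F$ has a spanning subgraph $H$ in which every $d_H(v)$ is congruent to $t(v)$ or $t(v)+1$ modulo $\lambda_v$.
\end{corollary}

\begin{proof}
Order the vertices arbitrarily, apply Lemma~\ref{offer} with $\rho=\frac13$, and visit the vertices in order.
At $v$ we decide which private edges of $v$ and which offered backward edges of $v$ go into $H$.
Whenever a paired edge is decided, its partner receives the opposite decision.

When $v$ is reached, all its other backward edges have been decided.
Each pair $\{e,e^*\}$ of its forward edges will contribute exactly one edge to $H$.
The number of edges decided at $v$ is at least
$$\frac{r(v)-1}{3}+\frac{b(v)-2}{3}=\frac{d_F(v)}{3}-1>\lambda_v-2,$$
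and hence at least $\lambda_v-1$.
So we can make the final number of edges of $H$ at $v$, not counting the loose edge of $v$, congruent to $t(v)$ modulo $\lambda_v$.
The loose edge adds $0$ or $1$. $\Box$
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Notions}
Let $G=(V,E)$ have minimum degree at least $224$, and put $k:=18$.
For every vertex $v$ write its degree as
$$d(v)=2s(v)+\eta(v)+1,\qquad s(v)\in\mathbb{Z},\quad \eta(v)\in\{0,1\},$$
and let
$$L(v):=\{x\in\mathbb{Z}_k^3:\ x_1+x_2+x_3\equiv s(v)\pmod k\}.$$
A \emph{labelling} assigns to each $v$ an element $a(v)=(a_1(v),a_2(v),a_3(v))$ of $L(v)$.
Our colouring will satisfy
\begin{equation}\label{target}
\left\lfloor d_i(v)/2\right\rfloor\equiv a_i(v)\pmod k\qquad\text{for all } v\in V,\ i\in\{1,2,3\}.
\end{equation}
Accordingly, colour $i$ is \emph{safe} for an edge $uv$ if $a_i(u)\neq a_i(v)$.
An edge is \emph{free} if all three colours are safe for it, and \emph{risky} otherwise.
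A risky edge $uv$ is \emph{critical} if no colour is safe for it, that is, if $a(u)=a(v)$.
Let $f(v)$ and $h(v)$ be the numbers of free and of critical edges at $v$.

\subsection{Labelling Lemma}

\begin{claim}\label{labelling}
There is a labelling such that for every $v\in V$,
\begin{equation}\label{budget}
f(v)\geq 10k-2+5k\,h(v).
\end{equation}
\end{claim}

\begin{proof}
Let a free edge cost $0$, a critical edge $5k+1$, and any other risky edge $1$.
Choose a labelling of minimum total cost.
Fix a vertex $v$ and put $d:=d(v)$.
For $x\in L(v)$, let $\varphi(x)$ be the cost that the edges at $v$ would have if $a(v)$ were changed to $x$.
By minimality,
$$d-f(v)+5k\,h(v)=\varphi(a(v))=\min_{x\in L(v)}\varphi(x).$$
As $10k-2=178$ and $\varphi$ is integer-valued, it suffices to find $x$ with
\begin{equation}\label{goal}
\varphi(x)<d-177.
\end{equation}

The set $L(v)$ has $k^2=324$ points.
By a \emph{line of direction} $i$ we mean a subset of $L(v)$ on which $x_i$ takes a given value.
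Each line has $k$ points, and two lines of different directions share exactly one point.
For a neighbour $u$ of $v$, let $U(u)$ be the union of the three lines $x_i=a_i(u)$.
This is the set of labels of $v$ that make $uv$ risky.
If $a(u)\in L(v)$, then the three lines pass through $a(u)$, we have $|U(u)|=3k-2$, and exactly one label makes $uv$ critical.
Otherwise the lines have no common point, $|U(u)|=3k-3$, and no label makes $uv$ critical.

\emph{Case 1: $d\geq 316$.}
Each neighbour contributes at most $(3k-2)+5k=142$ to $\sum_{x\in L(v)}\varphi(x)$.
So the average of $\varphi$ is at most $142d/324$. This is less than $d-177$, because
$182d\geq 57512>57348=177\cdot 324$.

\emph{Case 2: $224\leq d\leq 315$.}
Let $Z$ be the set of points of $L(v)$ that are labels of neighbours of $v$, and let $m:=|Z|\leq d$.
We average $\varphi$ over the $324-m>0$ points outside $Z$. Note that
$$\sum_{x\in L(v)\setminus Z}\varphi(x)=\sum_{u\in N(v)}|U(u)\setminus Z|.$$
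For $z\in Z$, let $n_i(z)$ be the number of points of $Z$ on the line of direction $i$ through $z$.
The $k$ lines of direction $i$ partition $L(v)$, so $\sum_{z\in Z}n_i(z)\geq m^2/k$ by the Cauchy--Schwarz inequality.

For each $z\in Z$ select one neighbour $u$ with $a(u)=z$. For this neighbour,
$$|U(u)\setminus Z|=3k-n_1(z)-n_2(z)-n_3(z).$$
Each of the other $d-m$ neighbours has $|U(u)\setminus Z|\leq 3k-3$. Hence
$$\sum_{x\in L(v)\setminus Z}\varphi(x)\leq 3km-\frac{3m^2}{k}+(3k-3)(d-m)=51d+3m-\frac{m^2}{6}.$$
To obtain~(\ref{goal}), it remains to check that the following quantity is positive:
\begin{align*}
D&:=(324-m)(d-177)-\Big(51d+3m-\frac{m^2}{6}\Big)\\
&\phantom{:}=(273-m)d-57348+174m+\frac{m^2}{6}.
\end{align*}
If $m\leq 273$, then $d\geq 224$ gives
$$D\geq 3804-50m+\frac{m^2}{6}=\frac{(m-150)^2}{6}+54>0.$$
If $273<m\leq 315$, then $d\leq 315$ gives
$$D\geq 28647-141m+\frac{m^2}{6}=\frac{(423-m)^2-7047}{6}\geq\frac{108^2-7047}{6}>0.~~\Box$$
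\end{proof}

\subsection{Construction}\label{construction}
Fix a labelling satisfying~(\ref{budget}).
From now on we use only this inequality, and the value of $k$ plays no role.
We first distribute the free edges among the vertices, then colour the risky edges, and finally colour the free edges vertex by vertex.

Order $V$ arbitrarily and let $F$ be the spanning subgraph formed by the free edges.
The numbers $r(v)$ and $b(v)$ refer to $F$, so $r(v)+b(v)=f(v)$.
Apply Lemma~\ref{offer} to $F$ with $\rho=\frac25$.
The words offered, paired, partner, loose and private refer to this application.

Next apply Lemma~\ref{offer} with $\rho=\frac12$ to the graph formed by the paired edges, with the same vertex order.
Let $B$ be the set of paired edges \emph{not} selected in this second application.
By (i) and (ii), for every vertex $v$:
\begin{itemize}
\item if $v$ has $p\geq 1$ offered forward edges, then at least $\lfloor (p-1)/2\rfloor$ of them are in $B$;
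\item if $v$ has $q$ offered backward edges, then at least $\lfloor q/2\rfloor$ of them are not in $B$.
\end{itemize}
For the second statement, note that if $q'$ of these $q$ edges are paired, then $\lfloor q'/2\rfloor+q-q'$ of them lie outside $B$.

With each vertex $v$ we associate three disjoint sets of free edges:
\begin{align*}
S_3(v)&:=\{\text{backward edges of $v$ in $B$}\},\\
S_{12}(v)&:=\{\text{forward edges of $v$ in $B$}\},\\
S(v)&:=\{\text{private edges of $v$}\}\cup\{\text{offered backward edges of $v$ not in $B$}\}.
\end{align*}
The edges of $S_3(v)$ will be used to adjust $d_3(v)$, and those of $S_{12}(v)$ to trade colour $1$ against colour $2$ at $v$.
An edge of $S(v)$ can serve either purpose.

\begin{claim}\label{count}
For every $v\in V$,
$$|S(v)|\geq 2k-1\qquad\text{and}\qquad |S_3(v)|+|S_{12}(v)|+|S(v)|\geq 4k-2+2k\,h(v).$$
\end{claim}

\begin{proof}
Write $r,b,f,h$ for $r(v),b(v),f(v),h(v)$.
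The vertex $v$ has $p\leq\lceil 2r/5\rceil\leq(2r+4)/5$ offered forward edges
and $q=\lfloor 2b/5\rfloor\geq(2b-4)/5$ offered backward edges.
Let $\pi$ be the number of its private edges. If $p\geq 1$, then
$$\pi=r-2p+1\geq\frac{r-3}{5},\qquad
\pi+|S_{12}(v)|\geq r-2p+1+\frac{p-2}{2}=r-\frac{3p}{2}\geq\frac{2r-6}{5}.$$
Both resulting bounds also hold if $p=0$, as then $\pi=r$.
Since $\lfloor q/2\rfloor=\lfloor b/5\rfloor\geq (b-4)/5$, inequality~(\ref{budget}) gives
$$|S(v)|\geq\frac{f-7}{5}>2k-2$$
and
$$|S_3(v)|+|S_{12}(v)|+|S(v)|=\pi+|S_{12}(v)|+q\geq\frac{2f}{5}-2>4k-3+2kh.$$
The left-hand sides are integers, so the claim follows. $\Box$
\end{proof}

Every private or offered edge will have a \emph{menu} of two colours, from which its colour is eventually taken.
An edge of $B$ will get the menu $\{1,3\}$ or $\{2,3\}$ during the final procedure.
Each of the other private or offered edges lies in $S(v)$ for exactly one $v$, and we now give it the menu $\{1,2\}$ or $\{1,3\}$.
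For a choice of these menus put
\begin{align*}
X(v)&:=|S_3(v)|+|\{e\in S(v):\ e\text{ has menu }\{1,3\}\}|,\\
Y(v)&:=|S_{12}(v)|+|\{e\in S(v):\ e\text{ has menu }\{1,2\}\}|.
\end{align*}
Let $t(v)\leq h(v)$ be the number of critical edges $uv$ with $u<v$.

\begin{claim}\label{menus}
For every $v\in V$ one can choose the menus in $S(v)$ and integers $t_1(v),t_3(v)\geq 0$ with $t_1(v)+t_3(v)=t(v)$ so that
\begin{equation}\label{XY}
X(v)\geq 2k(t_3(v)+1)-1\qquad\text{and}\qquad Y(v)\geq 2k(t_1(v)+1)-1.
\end{equation}
\end{claim}

\begin{proof}
We omit the argument $v$.
If $|S_3|\geq 2k(t+1)-1$, give every edge of $S$ the menu $\{1,2\}$ and take $t_3=t$, $t_1=0$.
Then $X=|S_3|$ and $Y\geq|S|\geq 2k-1$, as required.

Otherwise let $t_3$ be the least integer with $2k(t_3+1)-1\geq|S_3|$. Then $0\leq t_3\leq t$, and we put $t_1=t-t_3$.
Give the menu $\{1,3\}$ to exactly $2k(t_3+1)-1-|S_3|$ edges of $S$, and the menu $\{1,2\}$ to the rest.
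This is possible because that number is at most $2k-1\leq|S|$.
Now $X=2k(t_3+1)-1$, and Claim~\ref{count} yields
$$Y\geq 4k-2+2kt-X=2k(t_1+1)-1.~~\Box$$
\end{proof}

Fix such choices for all vertices and colour the risky edges.
A risky edge that is not critical gets any colour that is safe for it.
For each $v$, of the critical edges $uv$ with $u<v$, some $t_3(v)$ get colour $3$ and the other $t_1(v)$ get colour $1$.

We now visit the vertices in increasing order. At $v$ we perform two steps, with choices to be specified below.
\begin{itemize}
\item[(a)] Colour from their menus the edges of $S_3(v)$ and the edges of $S(v)$ with menu $\{1,3\}$.
\item[(b)] Colour from their menus the edges of $S(v)$ with menu $\{1,2\}$,
and give each edge of $S_{12}(v)$ one of the menus $\{1,3\}$, $\{2,3\}$.
\end{itemize}
Whenever a paired edge is coloured, its partner immediately gets the other colour of that menu.

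Step (a) is well defined, since each edge of $S_3(v)$ received its menu when its earlier end was visited.
Every free edge is coloured exactly once: a private edge at its earlier end, an offered edge at its later end,
and a partner together with its paired edge.

Let $y_i(v)$ be the number of edges of colour $i$ at $v$ in the final colouring, not counting the loose edge of $v$.
These numbers are determined once the visit to $v$ is over, for the following reasons.
\begin{itemize}
\item The risky edges were coloured in advance.
\item A backward edge $uv$ of $F$ that is not offered is either private to $u$ or the partner of an edge $uw$ with $w<v$.
In both cases it was coloured before the visit to $v$.
\item The offered backward edges and the private edges of $v$ are coloured during the visit.
The partners coloured at that time are not incident with $v$.
\item The remaining forward edges of $v$, other than the loose one, form pairs $\{e,e^*\}$.
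Such a pair contributes one edge of each colour in the menu of $e$, and this menu is known by the end of step (b).
\end{itemize}
Moreover, $y_3(v)$ does not depend on step (b), as a pair with $e\in S_{12}(v)$ contains one edge of colour $3$ under either menu.
Each of the $X(v)$ edges in step (a) may or may not be given colour $3$.
So step (a) can give $y_3(v)$ any of $X(v)+1$ consecutive values.
After that, step (b) can give $y_1(v)$ any of $Y(v)+1$ consecutive values.

Define $\varepsilon_1(v),\varepsilon_2(v),\varepsilon_3(v)\in\{0,1\}$ as follows.
If $v$ has a loose edge, then this edge is not in $B$, so its menu is already fixed.
Put $\varepsilon_i(v)=0$ for both colours $i$ in this menu, and $\varepsilon_i(v)=\eta(v)$ for the third colour.
If $v$ has no loose edge, put $(\varepsilon_1(v),\varepsilon_2(v),\varepsilon_3(v))=(0,1,\eta(v))$.
The sum of the $y_i(v)$ is $d(v)-1$ in the first case and $d(v)$ in the second, so in both
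\begin{equation}\label{sum}
y_1(v)+y_2(v)+y_3(v)=2s(v)+\varepsilon_1(v)+\varepsilon_2(v)+\varepsilon_3(v).
\end{equation}

We make the choices at $v$ so that, first for $i=3$ in step (a) and then for $i=1$ in step (b),
\begin{equation}\label{cong}
y_i(v)\equiv 2a_i(v)+\varepsilon_i(v)\pmod{2k}
\end{equation}
and
\begin{equation}\label{avoid}
\lfloor y_i(v)/2\rfloor\neq\lfloor y_i(u)/2\rfloor\quad\text{for every critical edge $uv$ of colour $i$ with $u<v$}.
\end{equation}
This is possible. By~(\ref{XY}), at least $2k(t_i(v)+1)$ consecutive values of $y_i(v)$ are available,
and at least $t_i(v)+1$ of them satisfy~(\ref{cong}).
These give distinct values of $\lfloor y_i(v)/2\rfloor$, while~(\ref{avoid}) excludes at most $t_i(v)$ values, all of them already known.

\subsection{Validity}\label{validity}
Since $a(v)\in L(v)$, we have $2a_1(v)+2a_2(v)+2a_3(v)\equiv 2s(v)\pmod{2k}$.
Together with~(\ref{sum}), this shows that~(\ref{cong}) holds for $i=2$ as well.

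If $v$ has a loose edge and $i$ belongs to its menu, then $y_i(v)$ is even by~(\ref{cong}), and $d_i(v)\in\{y_i(v),y_i(v)+1\}$.
In all other cases $d_i(v)=y_i(v)$. Therefore
$$\lfloor d_i(v)/2\rfloor=\lfloor y_i(v)/2\rfloor\equiv a_i(v)\pmod k$$
for all $v$ and $i$, which is~(\ref{target}).

Consider an edge $uv$ of colour $i$.
If it is not critical, then $i$ is safe for it, and $d_i(u)\neq d_i(v)$ by~(\ref{target}).
If it is critical, then $\lfloor d_i(u)/2\rfloor\neq\lfloor d_i(v)/2\rfloor$ by~(\ref{avoid}).
So each of the three colour classes is locally irregular. $\Box$

\section{Proof of Theorem~\ref{two}}
We may assume that $\chi:=\chi(G)\geq 2$.
Fix a proper vertex colouring $c:V\to\{0,\ldots,\chi-1\}$ and put $\lambda:=4\chi$.
For each $v$ we shall choose $w(v)\in\{2c(v),\,2c(v)+2\chi\}$, and we consider the following subsets of $\mathbb{Z}_\lambda$:
$$W_1(v):=\{w(v),\,w(v)+1\},\qquad W_2(v):=\{d(v)-w(v)-1,\ d(v)-w(v)\}.$$
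If $uv\in E$, then $w(u)$ and $w(v)$ are distinct even residues, so $W_1(u)\cap W_1(v)=\emptyset$.
In this section, call $uv$ \emph{risky} if $W_2(u)\cap W_2(v)\neq\emptyset$. Choose $w$ to minimise the number of risky edges.

The two candidates for $W_2(v)$ are at cyclic distance $2\chi-1\geq 3$ from each other.
Hence each $W_2(u)$ meets at most one of them, and by minimality at most half of the edges at any vertex are risky.
The remaining edges form a graph $F$ with
$$d_F(v)\geq\lceil d(v)/2\rceil\geq 12\chi-2=3\lambda-2\qquad\text{for every }v\in V.$$
Apply Corollary~\ref{mod} to $F$ with $\lambda_v=\lambda$ and $t(v)=w(v)-(d(v)-d_F(v))$.
Give colour $1$ to the edges of the resulting subgraph $H$ and to the risky edges, and colour $2$ to all others.
Then, modulo $\lambda$, we have $d_1(v)\in W_1(v)$ and hence $d_2(v)\in W_2(v)$.
No edge of colour $2$ is risky, so both colour classes are locally irregular. $\Box$

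\section{Concluding remarks}
The proof of Claim~\ref{labelling} uses only that the total cost cannot be lowered by relabelling a single vertex.
Such a labelling is reached from any labelling after at most $91|E|$ improvements.
The rest of the proof consists of two flow computations and one pass through the vertices.
The decomposition in Theorem~\ref{main} can therefore be found in polynomial time.

Theorem~\ref{main} does not settle Conjecture~\ref{BBPWplaceholder}\iffalse\fi
\end{document}
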